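\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bdd}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Counting genus $2$ Heegaard splittings at distance $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to isotopy, the genus $2$ Heegaard splittings of any closed orientable $3$-manifold that has one of Hempel distance at least $3$. There are at most three. The bound is sharp: infinitely many surgeries on a $7$-component link in $(S^1\times S^2)\#(S^1\times S^2)$ have three pairwise non-homeomorphic genus $2$ splittings, each of distance $3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{RS} Rubinstein and Scharlemann compiled a list of the ways in which two genus $2$ Heegaard splittings of a closed orientable $3$-manifold can be related. Berge \cite{Be2} found a pair of distance $3$ splittings that the list had missed. The missing case, that of \emph{Dehn derived} pairs, was added in \cite{BS}, and Scharlemann \cite{Sc1} gave an infinite family of distance $3$ pairs.

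The repaired list implies that a genus $2$ splitting of distance at least $4$ is unique. But it compares splittings only two at a time. It does not say how many a manifold can have, or when the two splittings in an entry are really different. The number is known to be finite for hyperbolic manifolds \cite{Ha} and computable for non-Haken hyperbolic ones \cite{CGK}. Berge \cite[Section 2]{Be2} announced an approach to finding all alternate splittings from a suitable diagram, of which we know no published account. Here we answer both questions at distance $3$.

\begin{thm}\label{thm:three}
A closed orientable $3$-manifold with a genus $2$ Heegaard surface of distance at least $3$ has at most three genus $2$ Heegaard surfaces, up to isotopy.
\end{thm}

\begin{thm}\label{thm:sharp}
Infinitely many closed hyperbolic $3$-manifolds have three pairwise non-homeomorphic genus $2$ Heegaard splittings, each of distance $3$.
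\end{thm}

Theorem \ref{thm:count} gives the exact number in every case. In particular, a Dehn derived pair with a member of distance $3$ is isotopic exactly when it is derived from two pages of a genus one open book, with one surgery curve in each page.

After some preliminaries (Sections \ref{sect:power} and \ref{sect:slopes}), we determine how two Dehn derived structures can lie on one surface (Sections \ref{sect:second} to \ref{sect:close}). We then count the splittings (Section \ref{sect:count}) and construct the triples (Section \ref{sect:construct}).

\section{Power curves and exchange pairs}\label{sect:power}

Let $M=H\cup_P J$ be a genus $2$ splitting. Curves on $P$ are essential and simple, and are drawn as geodesics. So they meet minimally, and each is invariant under the hyperelliptic involution $\iota$, which interchanges the sides of every non-separating curve. Arcs are taken up to proper isotopy, and $\eta$ denotes a regular neighborhood.

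Let $\cN(H)$ be the set of curves that miss some meridian of $H$. It includes every curve that crosses a meridian once. The splitting has distance at least $3$ exactly when $\cN(H)\cap\cN(J)=\emptyset$. In that case $M$ is hyperbolic, by \cite{He} and geometrization.

As in \cite{Sc1}, a separating meridian $\Gamma$ divides $H$ into solid tori $H_A,H_B$ with meridians $A,B$, and divides $P$ into punctured tori $F_A,F_B$. The \emph{denominator} of an arc in $F_A$ (resp.\ $F_B$) is the number of times it crosses $A$ (resp.\ $B$). For $J$ we use $\Lambda,X,Y$ in place of $\Gamma,A,B$.

\begin{lemma}[{Berge; see \cite[Lemma 2.1]{Sc1}}]\label{lem:berge}
A curve with an arc of denominator at least $2$ in each of $F_A$ and $F_B$ is not in $\cN(H)$.
\end{lemma}

A \emph{power curve} of $H$ is a curve $\lambda$ that misses a non-separating meridian $B$ and winds $p\ge2$ times around the solid torus $U=H-\eta(B)$. We call $p$ its \emph{exponent}. Any non-separating curve that represents a nontrivial proper power in $\pi_1(H)$ is a power curve. Indeed, attaching a $2$-handle along it gives a reducible manifold, so it misses a meridian by the handle addition lemma \cite{CG}. Power curves are studied in detail in \cite{Be,Ka}.

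Pushing the annulus $\bdd U-\eta(\lambda)$ into $U$ cuts off a solid torus $W_\lambda$. The rest of $H$ is a genus $2$ handlebody $H_0$ on which $\lambda$ is primitive.

Regard $P$ cut along $\lambda$ as a torus $T$ with two punctures $\lambda_\pm$. A \emph{shadow} is an arc in $T$ from $\lambda_+$ to $\lambda_-$ that misses $B$. A shadow $\beta$ gives a separating meridian $\Gamma_\beta=\bdd\eta(\lambda\cup\beta)$, with $\lambda\subset F_A$ and $B\subset F_B$.

\begin{lemma}\label{lem:shadow}
Every non-separating meridian $D\neq B$ contains a shadow. Hence $\lambda$ determines $B$, and every $c\in\cN(H)$ misses $B$ or a shadow.
\end{lemma}

\begin{proof}
If $D$ misses $B$, it is a meridian of $U$. Otherwise consider an outermost subdisk of $D$ cut off by $B$. Its arc on $P$ returns to one copy of $B$. It cannot simply encircle the other copy, since it would then cross its image under $\iota$. So this subdisk is a meridian disk of $U$. In either case we have a part of $D$ that misses $B$ and crosses $\lambda$ algebraically $p\geq 2$ times. Two consecutive crossings have the same sign, and between them lies a shadow.
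\end{proof}

We call $B$, or such a shadow, a \emph{witness} for $c$ if it misses $c$.

\begin{lemma}\label{lem:nothree}
$H$ does not have three distinct pairwise disjoint power curves.
\end{lemma}

\begin{proof}
Three such curves $\lambda,c,c'$ form a pants decomposition, so $B$ crosses one of them, say $c$. Then $c$ misses a shadow $\beta$ and lies in $F_B$. The arcs of $c'$ cut off by $\Gamma_\beta$ are parallel to $\lambda$ and $c$, so their denominators are at least $2$. This contradicts Lemma \ref{lem:berge}.
\end{proof}

\begin{defin}
An \emph{exchange pair} $(\lambda,\mu)$ consists of disjoint power curves $\lambda$ of $H=H_0\cup W_\lambda$ and $\mu$ of $J=J_0\cup W_\mu$ such that $\mu$ is primitive in $H_0$, $\lambda$ is primitive in $J_0$, $\mu\notin\cN(H)$ and $\lambda\notin\cN(J)$. Its \emph{exchange} is the genus $2$ Heegaard surface $Q$ that bounds $H_0\cup W_\mu$ and $J_0\cup W_\lambda$.
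\end{defin}

This is Berge's description of Dehn derived pairs \cite[Section 3]{Be2}. A splitting with an exchange pair has distance at most $3$. Our starting point is the following.

\begin{thm}[\cite{RS,BS}]\label{thm:RS}
If $P$ has distance at least $3$, then every genus $2$ Heegaard surface of $M$ is isotopic to $P$ or to the exchange of an exchange pair on $P$.
\end{thm}

Indeed, the other entries in the list have distance at most $2$ \cite[Proposition 7.3]{BS}. So two non-isotopic surfaces arise by surgery on disjoint doubly primitive curves $\lambda,\mu$, pushed to opposite sides in the two possible ways. If the surgery slope on $\lambda$ met the surface slope at most once, $\mu$ would lie in $\cN(H)\cap\cN(J)$. Thus $\lambda$ is a power curve, and similarly so is $\mu$.

We also use Berge's classification \cite{Be}, \cite[Section 6]{BS}. Disjoint non-parallel primitive curves $\lambda,\mu$ on $H_0$ are of at least one of two types.
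\begin{itemize}
\item \emph{Type I:} some meridian of $H_0$ crosses each of them once.
\item \emph{Type II:} $H_0=F\times I$, with $F$ a punctured torus, and $\lambda,\mu$ lie in opposite ends.
\end{itemize}
In type I, $\mu$ meets the punctured torus complementary to $\lambda$ and that meridian in a single arc. In type II, $B$ is a vertical disk. In both cases $\mu$ crosses $B$ coherently, say $n$ times.

If $n\le1$ then $\mu\in\cN(H)$. If $n\ge2$, then $\mu\cup B$ cuts $T$ into $n$ squares, which we call \emph{cells}. Stepping across $\mu$ permutes the cells cyclically, and so does stepping across $B$. The cells $Z_\pm$ containing $\lambda_\pm$ differ by one step across $\mu$ (type I) or across $B$ (type II). So $Z_+\ne Z_-$, every shadow crosses $\mu$, and $\mu\notin\cN(H)$.

Since $n$ is the order of $H_1(H_0)/\langle\lambda,\mu\rangle$, it is symmetric in $\lambda$ and $\mu$. Therefore $(\mu,\lambda)$ is an exchange pair on $Q$, which we call the \emph{dual} pair.

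\section{Digression on slopes}\label{sect:slopes}

Fix an exchange pair and let $S$ be the four-holed sphere obtained by cutting $P$ along $\lambda\cup\mu$. Model $S$ as $\mathbb R^2-\mathbb Z^2$ modulo the half-turns about lattice points. The \emph{pieces} of a curve are the components of its intersection with $S$. Each piece has a slope, that of the unique curve in $S$ disjoint from it. A slope is \emph{separating} if that curve separates $P$. Two slopes are \emph{close} if they are equal or adjacent in the Farey tessellation. Close separating slopes are equal.

A \emph{$\lambda$-seam} joins $\lambda_+$ to $\lambda_-$, and a \emph{$\mu$-seam} joins $\mu_+$ to $\mu_-$. These have separating slopes. A \emph{mixed seam} joins $\lambda_\pm$ to $\mu_\pm$. A \emph{$\mu$-wave} has both ends on $\mu_+$ or both on $\mu_-$. It encircles $\lambda_+$ or $\lambda_-$, since it misses its image under $\iota$. We define $\lambda$-waves in the same way. Mixed seams and waves have non-separating slopes and occur in pairs interchanged by $\iota$.

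A \emph{quadrilateral} $\{r,r',s,s'\}$ consists of adjacent non-separating slopes $r,r'$ and their two common neighbors $s,s'$. The following facts, which concern pieces of disjoint or equal curves, can be read off from the model. They also hold with $\lambda$ and $\mu$ interchanged.
\begin{itemize}
\item[(S1)] Two pieces have close slopes, except that two $\lambda$-seams or two $\mu$-seams may have slopes with determinant $2$.
\item[(S2)] If there is a $\mu$-wave of slope $r$, there is no $\lambda$-seam or $\lambda$-wave, and every piece of non-separating slope has slope $r$.
\item[(S3)] If there are $\mu$-seams of two slopes $s,s'$, there is no $\lambda$-seam or $\lambda$-wave, and all slopes lie in the quadrilateral of $s,s'$.
\item[(S4)] Mixed seams of two slopes $r,r'$ cut $S$ into two squares. All pieces are then seams with slopes in the quadrilateral of $r,r'$. The $\mu$-seams in one square have slope $s$, and those in the other have slope $s'$.
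\end{itemize}

A \emph{type I slope} of $H_0$ is the slope of the two mixed seams of a meridian that crosses $\lambda$ and $\mu$ once each. Equivalently, it is the slope of a shadow that crosses $\mu$ once. A \emph{type II slope} is the slope $s$ of $\bdd F$ in a product structure of type II. Equivalently, the $\lambda$-seam of slope $s$ crosses $B$ once; for then $B$ is a product disk that cuts $(H_0,s)$ to a product solid torus. Slopes of either type are \emph{special}. They are the same for a pair and its dual.

The pieces of $B$ are $\mu$-seams of two slopes $s_1,s_2$. Their quadrilateral $\cQ_H=\{r_1,r_2,s_1,s_2\}$ contains all special slopes of $H_0$. The cells are the components of $S-B$, arranged in a cycle by stepping across $\mu$. Each of $Z_\pm$ contains one mixed seam of slope $r_1$ and one of slope $r_2$.
\begin{itemize}
\item[(C1)] Such a seam has type I slope exactly when the cell beyond its end on $\mu$ is the other punctured cell.
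\item[(C2)] If $s$ is a type II slope, the $\mu$-seams in all unpunctured cells have slope $s$. If there is no type II slope, both $s_1$ and $s_2$ occur in unpunctured cells. If $n=2$, all four slopes are special.
\item[(C3)] If there is no type I slope, then $n\ge5$.
\end{itemize}
For (C2), note that the $\lambda$-seam of slope $s_1$ crosses just the pieces of $B$ of slope $s_2$. For (C3), note that the only generators of $\mathbb Z/n$ are $\pm1$ when $n\le4$.

\begin{lemma}\label{lem:free}
Let $w$ be a non-separating curve other than $\lambda$ that misses $\lambda$ and $B$ (possibly $B$ itself), or an arc in $T$ of some curve that misses $B$ along that arc. Then one of the following holds:
\begin{enumerate}
\item $w$ has a mixed seam of type I slope or a $\mu$-seam of type II slope;
\item $H_0$ has no type II slope, and $w$ has $\mu$-seams of both slopes $s_1,s_2$.
\end{enumerate}
Hence a slope that is close to the slopes of all pieces of $w$ is close to a special slope of $H_0$.
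\end{lemma}

\begin{proof}
If $w$ is closed, it runs through every cell and (C2) applies. If $w$ is an arc, it begins with a mixed seam. Unless this has type I slope, $w$ next crosses an unpunctured cell. That suffices if there is a type II slope. If there is none, then $Z_+$ and $Z_-$ are consecutive, $w$ crosses the whole row of unpunctured cells, and (C2) applies.

For the last statement, a slope close to both $s_1$ and $s_2$ is $r_1$ or $r_2$, and so is close to all of $\cQ_H$.
\end{proof}

Everything above applies to $J$, with $\lambda$ and $\mu$ interchanged and with $Y$ the meridian that misses $\mu$.

\begin{defin}
An exchange pair is \emph{close} if a special slope of $H_0$ is close to a special slope of $J_0$. It is \emph{good} if it is not close and at least one of $P$, $Q$ has distance at least $3$.
\end{defin}

The dual of a good pair is good. We need one more lemma, which does not assume an exchange pair.

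\begin{lemma}\label{lem:coherent}
Let $\Gamma$ be a separating meridian of $H$. Let $\lambda\subset F_A$ and $c\subset F_B$ be non-separating curves that are not meridians. Obtain $H_{00}$ from $H$ by removing $W_\lambda$ and $W_c$ (removing nothing for a curve that is a longitude).

Suppose a curve $\mu$ misses $\lambda$, crosses $c$ once, crosses $B$ coherently, and crosses $\Gamma$ exactly $2t>0$ times. Put $s=\bdd\eta(c\cup\mu)$, and let $G$ be the side of $s$ containing $\lambda$.
\begin{enumerate}
\item In the four-holed sphere $P-(\lambda\cup c)$, the slopes of $\mu$ and $\Gamma$ have a common Farey neighbor.
\item If $t=1$, then $H_{00}=F\times I$ with $\bdd F=s$. If $t\ge2$, then $G$ contains a curve that crosses $\lambda$ once and is a nontrivial $t$-th power in $\pi_1(H_{00})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Model this four-holed sphere with $\Gamma$ of slope $\infty$ and the punctures $c_\pm$ on the even vertical lines. Then $\mu$ is the segment from $(0,0)$ to $(2t,m)$. After a shear and a reflection, $0<m\le t$.

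For $0<i<t$, the crossing with the line $x=2i$ gives an arc of $\mu$ in $F_B$ parallel to $c$, with direction $(-1)^{\lfloor im/t\rfloor}$. By coherence these directions agree. Hence $(t-1)m<t$, and so $m=1$. The curve $r$ of slope $0$ is the required neighbor, and $s$ is obtained from $\Gamma$ by $t$ Dehn twists along $r$.

Now $H_{00}=\Pi\times I$, where $\Pi$ is a pair of pants with boundary $\lambda\cup c\cup r$. Let $D$ and $D'$ be the vertical disks that join $\lambda$ to $c$ and to $r$, respectively. Cutting along $D$ leaves a solid torus with meridian $D'$ and longitude $r$. The $t$ twists take $\bdd D'$ to a curve $e\subset G$ that crosses $\lambda$ once and winds $t$ times around this solid torus. The disk $D$ crosses $s$ twice and cuts $G$ into an annulus with core $e$. This proves (2).
\end{proof}

\section{Where a second power curve can lie}\label{sect:second}

Fix an exchange pair $(\lambda,\mu)$. The goal of this section is to locate the other power curves. Call a power curve $c\neq\lambda$ of $H$
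\begin{itemize}
\item \emph{pinned} if it has a piece of type I slope or a $\mu$-seam of type II slope, for $H_0$;
\item \emph{blocking} if it has a $\mu$-wave, or $\mu$-seams of two slopes;
\item \emph{narrow} if it misses $\lambda$ and crosses $\mu$ once;
\item \emph{exceptional} if it has mixed seams of two slopes, whose quadrilateral $\{r,r',s,s'\}$ has the following property. The slope $s$ is of type II for $H_0$, and some curve $c_0$ consisting of one $\mu$-seam of slope $s'$ misses a shadow that crosses $\mu$ at least twice.
\end{itemize}
The same words apply to power curves of $J$, with $\lambda$ and $\mu$ interchanged.

\begin{prop}\label{prop:kinds}
Every power curve $c\ne\lambda$ of $H$ is pinned, blocking, narrow or exceptional.
\end{prop}

\begin{proof}
Assume $c$ is neither pinned nor blocking. By Lemma \ref{lem:free}, every component of $c\cap T$ crosses $B$. So $c$ misses a shadow $\beta$. Put $\Gamma=\Gamma_\beta$.

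\medskip\noindent\textbf{Case 1: $c$ misses $\lambda$.}
Suppose $c\subset S$. Then all pieces of $\beta$ have the slope of $c$. That slope is of type I by Lemma \ref{lem:free}, so $c$ is pinned, a contradiction. Hence $c$ consists of $k\ge1$ parallel $\mu$-seams, of slope $s$ say. Thus $c$ and $\mu$ lie in a punctured torus bounded by $s$, and cross $k$ times.

Let $c,z$ be a basis for the fundamental group of this punctured torus. Since $c\subset F_B$, we have $c=b^l$ in $\pi_1(H_0)$ with $l\ge2$. If $b$ and $z$ commuted, $s$ would be a meridian and $\mu$ would lie in $\cN(H)$. So $\langle b,z\rangle$ is free on $b,z$. As $\mu$ is primitive in $\pi_1(H_0)$, it is primitive in this subgroup, by the Kurosh theorem. But killing $\mu$ in this subgroup gives $\langle b,g\mid b^l=g^{k}\rangle$. Hence $k=1$, and $c$ is narrow.

\medskip\noindent\textbf{Case 2: $c$ crosses $\lambda$ in both directions.}
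Then some arc $\omega$ of $c\cap T$ is a loop at $\lambda_+$. Suppose $\omega$ is a $\lambda$-wave. By (S2) and Lemma \ref{lem:free} its slope is of type I, so $c$ is pinned. Hence $\omega$ crosses $\mu$, say $m\geq1$ times. These crossings are coherent because $c$ has no $\mu$-waves.

It follows that $\omega$ begins and ends with mixed seams of different slopes $r,r'$. The four mixed seams of $\omega\cup\iota\omega$ cut $S$ into two squares. The first piece of $\beta$ has slope $r$ or $r'$, so it is not of type I. Its second piece is therefore a $\mu$-seam in an unpunctured cell.

If $H_0$ had no type II slope, $\beta$ would contain both $s_1$ and $s_2$. Then $\{r,r'\}=\{r_1,r_2\}$ would include a type I slope. So the second piece of $\beta$ has a type II slope $s$. Let $Z$ be the square containing it. Since $c$ has no $\mu$-seam of slope $s$, the loops do not enter $Z$.

The loops $\omega,\iota\omega$ cut $T$ into two annuli, and $\mu$ cuts each annulus into $m$ parts. In each annulus exactly one part has a corner at $\lambda_+$. In the annulus containing $\beta$, that part is $Z$. So the first two pieces of $\beta$ both lie in $Z$, which forces $m=1$. The core $c_0$ of the other annulus misses $\beta$ and consists of one $\mu$-seam of slope $s'$. Thus $c$ is exceptional.

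\medskip\noindent\textbf{Case 3: $c$ crosses $\lambda$ coherently.}
We show this is impossible. Take $F_A$ to be a thin neighborhood of $\lambda\cup\beta$, and orient $c$. Each arc of $c$ in $F_A$ crosses $\lambda$ once, in the same direction. So its algebraic intersection with $A$ is prime to $p$, and determines the oriented arc. Each arc in $F_B$ has nonzero algebraic intersection with $B$, since it cannot be moved off $B$. These numbers spell a cyclically reduced word for $c$ in $\pi_1(H_A)*\pi_1(H_B)$. Since $c$ is a proper power, the sequence is invariant under a nontrivial cyclic shift.

Suppose the shift takes every arc to a parallel arc with the same orientation. Each arc and its shift then cobound a rectangle. The two ends of a rectangle are disjoint and contain equally many points of $c\cap\Gamma$, so each contains at most half of them. Consecutive rectangles therefore end on the same interval of $\Gamma$, and not on complementary ones. So the rectangles fit together along one whole side of $c$. This makes $P-c$ an annulus, which is absurd.

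Hence two non-parallel arcs in $F_B$ have the same algebraic intersection with $B$. They form a basis of $H_1(F_B,\Gamma)$. So that number is $\pm1$, and their difference is $\pm[B]$. The corresponding arcs $\delta_1,\delta_2$ of $c\cap T$ run from $\lambda_+$ to $\lambda_-$ and cross $B$ once. Their algebraic intersections $m_1,m_2$ with $\mu$ differ by $n$. As there are no $\mu$-waves, $\delta_i$ crosses $\mu$ exactly $|m_i|$ times.

The class of $\delta_i$ is $\iota$-invariant, because it is determined by the curve $\bdd\eta(\lambda\cup\delta_i)$. Use its orthogeodesic representative, which crosses $B$ at its midpoint. If $m_i\neq0$, the first half of $\delta_i$ has a mixed seam in $Z_+$, followed by $\mu$-seams in the next $\lfloor(|m_i|-1)/2\rfloor$ cells.

If there is no type I slope, then $n\ge5$ and some $|m_i|\ge3$. So $c$ has a $\mu$-seam in an unpunctured cell and is pinned.

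Now suppose there is a type I slope. If $m_1m_2<0$, the first pieces of $\delta_1,\delta_2$ have both slopes $r_1,r_2$, so $c$ is pinned. Otherwise some $|m_i|\ge n$. The first piece of this $\delta_i$ is not of type I, so $n\geq3$ and $\delta_i$ heads into the row of $n-2$ unpunctured cells. Its first half crosses at least half of that row, and by symmetry its second half crosses the rest. By (C2), $c$ is pinned or blocking.
\end{proof}

\begin{prop}\label{prop:key}
Suppose $(\lambda,\mu)$ is good, and $c,d$ are disjoint power curves of $H,J$ respectively. Then $c=\lambda$, or $d=\mu$, or one of $c,d$ is narrow.
\end{prop}

\begin{proof}
Suppose not.

First suppose one of them, say $c$, is exceptional, with quadrilateral $\cQ=\{r,r',s,s'\}$. We claim $\cQ$ contains a special slope of $J_0$. By (S4) this is clear if $d$ is pinned or exceptional. If $d$ is blocking, it has $\lambda$-seams of slopes $s,s'$. A witness for $d$ then has all its slopes in $\cQ$, and the claim follows from Lemma \ref{lem:free}.

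Every slope in $\cQ$ except $s'$ is close to $s$, so $s'$ is a type II slope of $J_0$. Then $c_0\in\cN(H)$ crosses $Y$ once, and $P$ has distance at most $2$. Next apply Lemma \ref{lem:coherent}(2) to $c_0$ and its shadow, for which $t\ge2$. It gives a power curve of $H_0\cup W_\mu$ consisting of one $\lambda$-seam of slope $s'$. This curve crosses once the non-separating meridian of $J_0$ that misses $\lambda$, and that is also a meridian of $J_0\cup W_\lambda$. So $Q$ too has distance at most $2$, a contradiction.

Next suppose one of them, say $c$, is blocking. By (S2) and (S3), $d$ has no $\lambda$-seam or $\lambda$-wave. So $d$ is pinned by a piece whose slope $\rho$ is of type I for $J_0$. By (S1)--(S3), $\rho$ is close to every slope of a witness for $c$. By Lemma \ref{lem:free} the pair is close.

Finally, if both are pinned, the pair is close by (S1).
\end{proof}

\section{Two good pairs}\label{sect:two}

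In this section $P$ may have any distance.

\begin{lemma}\label{lem:shared}
If $(\lambda,\mu)$ and $(\lambda,d)$ are distinct exchange pairs, then $(\lambda,\mu)$ is close.
\end{lemma}

\begin{proof}
Since $d$ misses $\lambda$, Proposition \ref{prop:kinds} shows that it is pinned. So it is a curve in $S$, or has a $\mu$-wave, whose slope $\rho$ is of type I for $J_0$. This piece cuts off a region of $S$ that meets $\mu_+$ or $\mu_-$, but not both, and contains one puncture of $T$.

Both $\mu$ and $d$ cross $B$ coherently, so every arc of $B$ in that region runs from $\mu$ to $d$. Hence the mixed seam of slope $\rho$ in the region can be drawn disjoint from $B$. Thus $\rho\in\{r_1,r_2\}$, and $\rho$ is close to all of $\cQ_H$.
\end{proof}

\begin{prop}\label{prop:opposite}
Let $(\lambda,\mu)$ and $(c,d)$ be distinct good pairs on $P$. Then $c$ and $d$ are both narrow, $c$ misses a shadow for $\lambda$, and $d$ misses a shadow for $\mu$. In particular, $P$ has at most two good pairs.
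\end{prop}

\begin{proof}
By Lemma \ref{lem:shared}, $c\ne\lambda$ and $d\ne\mu$. By Proposition \ref{prop:key} and symmetry, we may assume that $d$ misses $\mu$ and crosses $\lambda$ once.

Suppose $c$ crosses $\lambda$. Proposition \ref{prop:key}, with the two pairs interchanged, shows that $c$ crosses $\mu$ once. So the pieces of $c$ that end on $\mu$ are two mixed seams, of one slope $\rho$. By Proposition \ref{prop:kinds} $c$ is pinned, and by (S2) $\rho$ is a type I slope of $H_0$. We show that $\rho$ is close to a special slope of $J_0$, which is a contradiction.

If $d$ misses $Y$, this follows from (S1) and Lemma \ref{lem:free} applied to $d$. Otherwise $d$ misses a shadow $\gamma$ for $\mu$. It is enough to show that $\rho$ is close to every slope of $\gamma$.

Put $\Lambda=\bdd\eta(\mu\cup\gamma)$. The meridian $X$ on the side containing $\mu$ misses $d$, so $c$ crosses it coherently. Also $c$ crosses $\Lambda$, since $c\notin\cN(J)$. By Lemma \ref{lem:coherent}(1), the slopes of $c$ and $\gamma$ in the four-holed sphere $P-(\mu\cup d)$ have a common neighbor $r$.

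Model this sphere so that $\lambda$ lifts to the even vertical lines. Then $c$ and $\gamma$ are segments that start at $(1,0)$ and have finite slopes with even denominators. If those slopes lie in the same interval between consecutive integers, the first pieces of $c$ and $\gamma$ are isotopic in $S$, and (S1) applies.

Otherwise $r$ is an integer, say $0$, and the slopes are $1/(2t)$ and $-1/(2t')$ in some order. Draw the pieces in the rectangle $[0,2]\times[0,1]$, whose vertical sides are $\lambda_\pm$. Those of $\gamma$ are an arc from $(1,0)$ to one vertical side, an arc from $(1,1)$ to the other, and possibly some horizontal arcs. The two mixed seams of $c$ are the mirror images of the first two arcs. All of these can be drawn disjointly in $S$, so again the slopes are close.

We conclude that $c$ misses $\lambda$. So $c$ consists of $\mu$-seams of the slope $s=\bdd\eta(\lambda\cup d)$. This is not a type II slope of $H_0$, since otherwise $d$ would cross $B$ once and lie in $\cN(H)$. Hence $c$ is narrow by Proposition \ref{prop:kinds}. It crosses $B$ by Lemma \ref{lem:free}, and so misses a shadow. The same argument now applies to $d$. The last statement follows from Lemma \ref{lem:nothree}.
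\end{proof}

In this situation $s=\bdd\eta(\lambda\cup d)=\bdd\eta(c\cup\mu)$ separates $P$. Lemma \ref{lem:coherent} applies in both $H$ and $J$. It gives handlebodies $H_{00},J_{00}$ and integers $t_H,t_J\ge1$.

Call a separating curve in $S$ a \emph{binding} of $(\lambda,\mu)$ if each of its two sides contains a non-separating curve that is a proper power in $H_0$, and also one that is a proper power in $J_0$. A pair and its dual have the same bindings.

\begin{lemma}\label{lem:binding}
If $(\lambda,\mu)$ and $(c,d)$ are distinct good pairs, then $s$ is the unique binding of each.
\end{lemma}

\begin{proof}
One side of $s$ contains $c$, which is a proper power in $H_0$. By Lemma \ref{lem:coherent}(2), the other side contains a proper power in $H_{00}$ or a curve parallel to $c$ through $H_{00}$. The same holds for $J_0$, so $s$ is a binding.

Let $s^*$ be any binding of $(\lambda,\mu)$. Choose a power curve $c^*$ of $H$ on the side containing $\mu$, and a power curve $d^*$ of $J$ on the other side. Apply Proposition \ref{prop:key} with $(c,d)$ as the good pair. By symmetry, we may assume that $c^*$ equals or misses $c$. Since $c^*$ misses $\lambda$ and differs from it, Lemma \ref{lem:nothree} gives $c^*=c$. So $s^*=\bdd\eta(c\cup\mu)=s$.
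\end{proof}

\section{Close pairs and octagons}\label{sect:close}

In this section $P$ has distance at least $3$.

An \emph{open book pair} is an exchange pair for which $H_0$ and $J_0$ have a common type II slope. Then $H_0\cup J_0$ is a genus one open book, with $\lambda$ and $\mu$ in the two pages that make up its splitting surface. The exchange is isotopic to $P$, since both are isotopic to the boundary of a neighborhood of the union of $W_\lambda$ and its page.

An \emph{octagon configuration} is a pair of separating meridians $\Gamma$ of $H$ and $\Lambda$ of $J$ that cross eight times, as follows. Each of $F_A\cap F_Y$ and $F_B\cap F_X$ is an octagon, and each of $F_A\cap F_X$ and $F_B\cap F_Y$ consists of two rectangles. This is the picture in \cite[Example 4.1]{Sc1}.

\begin{lemma}\label{lem:close}
A close pair is an open book pair, or else there is an octagon configuration with $\lambda\subset F_A$ and $\mu\subset F_X$.
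\end{lemma}

\begin{proof}
Close type II slopes are equal. A common type I slope is impossible, since the curve of that slope would miss a shadow for $\lambda$ and one for $\mu$.

Suppose a type II slope $s$ of $H_0$ is adjacent to a type I slope of $J_0$. The corresponding shadow $\gamma$ for $\mu$ crosses $\lambda$ once and misses the $\lambda$-seam of slope $s$. That seam closes up to a curve that misses $\mu\cup\gamma$ and crosses $B$ once. This curve lies in $\cN(H)\cap\cN(J)$, a contradiction. The symmetric case is the same.

There remain adjacent type I slopes. The corresponding shadows $\beta,\gamma$ are disjoint and cut $S$ into two disks. Put $F_A=\eta(\lambda\cup\beta)$ and $F_X=\eta(\mu\cup\gamma)$. These meet in two rectangles, at $\beta\cap\mu$ and $\gamma\cap\lambda$. The rest of each is an octagon, and the two complementary disks are rectangles.
\end{proof}

Fix an octagon configuration. Each of the four punctured tori is an octagon with two rectangles attached as bands. Call the slopes of the two cocores \emph{short}, their sum and difference \emph{diagonal}, and all four \emph{basic}.

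A short curve in $F_X$ meets $F_A$ in one short arc. It meets $F_B$ in one diameter of the octagon, which is a diagonal arc there. The analogous statements hold in the other three tori. This has three consequences.
\begin{itemize}
\item[(O1)] Every basic slope has denominator at least $2$. Otherwise a short curve of one handlebody would cross a meridian of the other at most once. So all basic curves are power curves.
\item[(O2)] If two of the tori share an octagon, their basic curves can be matched into four pairs of disjoint curves, each short curve with a diagonal one.
\item[(O3)] If two of the tori share rectangles, then disjoint non-separating curves, one in each, are both short. For a curve in one torus that runs over a rectangle contains a cocore of that band in the other.
\end{itemize}

\begin{lemma}\label{lem:octunique}
$P$ has at most one octagon configuration.
\end{lemma}

\begin{proof}
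Let $\Gamma',\Lambda'$ be another. We claim that, in each of $F_A$ and $F_B$, the curve $\Lambda'$ has at least two arcs of each of two adjacent basic slopes. This is clear if $\Lambda'=\Lambda$.

Otherwise two outermost subdisks of $\Lambda'$ give two arcs of denominator $0$ in $F_X$ or $F_Y$. Take one, say in $F_X$. It passes through the two rectangles $k_1-1$ and $k_2-1$ times, where $k_1,k_2$ are the denominators of the short slopes. By (O1), $k_1,k_2$ and $|k_1-k_2|$ are all at least $2$. So it contains both short arcs of $F_A$. Also, some two consecutive passages use the same rectangle, and some two use different ones. Between these passages lie a diagonal arc and a short arc of $F_B$. This proves the claim.

Adjacent basic slopes have coprime denominators, so one is at least $2$ and the other at least $3$. Hence an arc of denominator $0$ in $F_A$ or $F_B$ crosses $\Lambda'$ at least $2(1+2)=6$ times. If $\Gamma'\ne\Gamma$, then $\Gamma'$ contains two such arcs and crosses $\Lambda'$ at least $12$ times. But it crosses $\Lambda'$ only $8$ times. So $\Gamma'=\Gamma$, and symmetrically $\Lambda'=\Lambda$.
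\end{proof}

The solid tori $H_B,J_X$ meet in a disk, as do $H_A,J_Y$. So
\[
Q_0=\bdd(H_B\cup J_X)=\bdd(H_A\cup J_Y)
\]
is a genus $2$ Heegaard surface. The boundaries of those two disks form an octagon configuration on $Q_0$, with the same four solid tori.

\begin{prop}\label{prop:oct}
If $P$ has an octagon configuration, then every exchange pair $(c,d)$ on $P$ is an open book pair or has exchange isotopic to $Q_0$.
\end{prop}

\begin{proof}
Assume it is not an open book pair. We first show that $c$ and $d$ lie in tori that share rectangles. If the pair is close, this follows from Lemmas \ref{lem:close} and \ref{lem:octunique}.

Otherwise it is good. Mark each basic curve of $H$ that equals or misses $c$, and each basic curve of $J$ that equals or misses $d$. By Proposition \ref{prop:key}, each pair in (O2) contains a marked curve. So one of $F_A,F_Y$, say $F_A$, contains two marked curves. These fill $F_A$, so $c\subset F_B$. Then $F_B$ has at most one marked curve, so $F_X$ has at least three. Hence $d\subset F_Y$, as claimed.

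After relabeling, (O3) says that $c\subset F_A$ and $d\subset F_X$ are short. Take $W_c\subset H_A$ and $W_d\subset J_X$. The curve $d$ meets $F_A$ in one arc, parallel to $c$. So the solid torus $H_A-W_c$ meets $H_B\cup W_d$ in one longitudinal annulus. The same is true of the solid torus $J_X-W_d$. Adding either of them to $H_B\cup W_d$ does not change its isotopy class. Adding the first gives a handlebody of the exchange, and adding the second gives $H_B\cup J_X$.
\end{proof}

\section{Counting the splittings}\label{sect:count}

\begin{lemma}\label{lem:rigid}
Let $M$ be closed and hyperbolic, and let $L\subset M$ be a link with hyperbolic exterior $E$. If a homeomorphism $f$ of $M$ preserves $L$ and is isotopic to the identity, then $f|E$ is isotopic to the identity.
\end{lemma}

\begin{proof}
By Mostow--Prasad rigidity and \cite{Wa}, $f|E$ is isotopic to an isometry. This extends over the solid tori to a periodic homeomorphism of $M$ that acts trivially in $\mathrm{Out}(\pi_1M)$. By Borel's theorem \cite{CR}, such a map of a closed aspherical manifold with centerless fundamental group is the identity.
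\end{proof}

The lemma applies when $L$ consists of simultaneous cores of the handlebodies of a splitting of distance at least $3$. For then $P$ splits $E$ with distance at least $3$. So $E$ has no essential surface with $\chi\ge0$ \cite{Sc2}, and is hyperbolic by Thurston's theorem.

The next theorem contains Theorem \ref{thm:three}.

\begin{thm}\label{thm:count}
Suppose $P$ has distance at least $3$. Let $\nu$ be the number of isotopy classes of genus $2$ Heegaard surfaces of $M$.
\begin{enumerate}
\item If $P$ has an octagon configuration, then $\nu=2$.
\item Otherwise let $k\le2$ be the number of good pairs on $P$. Then $\nu=k+1$, unless $k=2$ and $t_H=t_J=1$, in which case $\nu=2$.
\end{enumerate}
An exchange of $P$ is isotopic to $P$ if and only if it comes from an open book pair.
\end{thm}

\begin{proof}
By Theorem \ref{thm:RS}, Lemma \ref{lem:close} and Proposition \ref{prop:oct}, every genus $2$ Heegaard surface is isotopic to $P$ or $Q_0$ in case (1). In case (2) it is isotopic to $P$ or to the exchange of a good pair. It remains to decide which of these are isotopic. Below, $f$ is a homeomorphism of $M$ isotopic to the identity.

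\medskip\noindent\textbf{The octagon case.}
Suppose $f(Q_0)=P$. By Lemma \ref{lem:octunique} we may assume that $f$ permutes the four solid tori and their cores. By Lemma \ref{lem:rigid} it preserves each core. But $P$ and $Q_0$ partition the cores differently.

\medskip\noindent\textbf{The case $k=1$.}
Suppose $f(Q)=P$. Then $f$ takes the dual pair to a good pair, which must be $(\lambda,\mu)$. So we may assume $f$ preserves $W_\lambda\cup W_\mu$ and $S$. By Lemma \ref{lem:rigid} it is isotopic to the identity on $E=H_0\cup_SJ_0$. In particular it preserves $W_\lambda$, and so takes $J_0$ to $H_0$.

The surface $S$ is incompressible in $E$, since $\mu\notin\cN(H)$ and $\lambda\notin\cN(J)$. Thus the two factors of $\pi_1(H_0)*_{\pi_1(S)}\pi_1(J_0)$ are conjugate. This is impossible, because $\pi_1(S)$ has rank $3$ and so is a proper subgroup of each.

\medskip\noindent\textbf{The case $k=2$.}
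Let $Q,Q'$ be the exchanges of $(\lambda,\mu)$ and $(c,d)$. Let $s$ be the binding and $E$ its exterior in $M$. The curve $s$ cuts each of $P,Q,Q'$ into two punctured tori, which we call pages. The six pages can be made disjoint. They divide $E$ into regions
\[
V_\lambda,\quad H_{00},\quad V_c,\quad V_\mu,\quad J_{00},\quad V_d
\]
in cyclic order. Here $V_x$ is a thickened page together with $W_x$. Each of $P,Q,Q'$ bounds three consecutive regions, beginning with $V_\lambda$, $H_{00}$ and $V_d$ respectively.

For each of these surfaces, $s$ is a separating curve in the four-holed sphere of an exchange pair. So it crosses every witness, and hence every meridian of either handlebody. The pages are therefore incompressible in $E$, and $E$ is irreducible.

We claim $E$ is hyperbolic. Isotope an incompressible torus to meet the two pages of $P$ minimally. It is cut into incompressible annuli in $H$ and $J$. Each annulus either boundary-compresses to a meridian disjoint from it, or is parallel to a neighborhood of $s$ in $P$. No curve lies in $\cN(H)\cap\cN(J)$, so at each curve of intersection at least one annulus is of the second kind. Then all these curves are parallel to $s$, which lies in neither set. So all the annuli are of the second kind, and the torus is peripheral. Since $M$ is hyperbolic, $E$ is not Seifert fibered, and the claim follows.

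Suppose $f$ takes one of $P,Q,Q'$ to another. Each of the three surfaces carries a good pair whose unique binding is $s$. So the image surface also carries a good pair whose unique binding is $f(s)$. Whether these two pairs are equal or distinct, Lemma \ref{lem:binding} shows that $f(s)$ is isotopic to $s$ in that surface. We may thus assume $f(s)=s$. By Lemma \ref{lem:rigid}, the pages of the two surfaces are isotopic in $E$.

Disjoint isotopic incompressible surfaces cobound a product, and any pages inside that product cut it into products \cite{Wa}. No $V_x$ is a product, since a non-separating curve on one of its pages is a proper power. By Lemma \ref{lem:coherent}(2), $H_{00}$ is a product exactly when $t_H=1$, and likewise for $J_{00}$. So neither $Q$ nor $Q'$ is isotopic to $P$, and $Q$ is isotopic to $Q'$ exactly when $t_H=t_J=1$.

\medskip
The last statement of the theorem follows from these cases and Proposition \ref{prop:oct}.
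\end{proof}

\section{The construction}\label{sect:construct}

We now prove Theorem \ref{thm:sharp}. The manifolds are cyclic unions of six copies of $F\times I$, each surgered along a level curve. Such blocks are the simple pairs of Valdez-S\'anchez \cite{Va}. Twisting along a curve to raise distance is an idea that goes back to Casson and Gordon.

Let $F$ be a punctured torus. Take the open book with page $F$, binding $s$, and monodromy the $N$-th power of the boundary twist. For $N=0$ this is $(S^1\times S^2)\#(S^1\times S^2)$, and the others arise from it by surgery on $s$. On six pages, in cyclic order, place curves $c_1,\dots,c_6$ of slopes $0,1,\infty,0,1,\infty$. Let $\Sigma_i$ be a page between $c_i$ and $c_{i+1}$, with indices taken mod $6$. Put $P_i=\Sigma_i\cup\Sigma_{i+3}$.

Consider the handlebody between $\Sigma_0$ and $\Sigma_3$ that contains $c_1,c_2,c_3$. View $c_1$ as pushed in from $\Sigma_0$, and $c_3$ as pushed in from $\Sigma_3$. The three curves pairwise cross once in $F$. So, as noted at the end of \cite[Section 6]{BS}, this handlebody is $\Pi\times I$, where $\Pi$ is a pair of pants bounded by $c_1$, $c_3$ and a curve $\rho$ whose push-in is $c_2$.

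Do $1/k_2$ surgery on $c_2$, using the framing given by $\rho$. This amounts to $k_2$ Dehn twists along $\rho$, so $c_1,c_3$ remain a primitive pair. The framing is not the page framing. Otherwise the result would be $F\times I$ with end curves that cross $|k_2\pm1|$ times, and for large $k_2$ these do not generate its homology.

Do the analogous $1/k_i$ surgery on every $c_i$, and call the result $M$. Any three consecutive blocks form a handlebody, so $P_0,P_1,P_2$ are genus $2$ Heegaard surfaces of $M$. The surgery slope on $c_i$ meets the page framing $p_i$ times, where $p_i\to\infty$ with $k_i$. Choose the $k_i$ large, and so that the $p_i$ are distinct.

Consider $P_0$, with $H$ containing $c_1,c_2,c_3$. The other two surfaces are treated in the same way. The curves $c_1,c_6\subset\Sigma_0$ and $c_3,c_4\subset\Sigma_3$ are power curves, with exponents $p_1,p_6,p_3,p_4$.

Let $\Gamma$ be the vertical disk in $\Pi\times I$ that separates $c_1$ from $c_3$. The curve $\rho$ crosses both $s$ and $\Gamma$, so for large $k_2$ these cross at least four times. A curve that misses $s$, other than $c_1$ or $c_3$, is either $s$ or consists of seams of slope $s$ in $P_0-(c_1\cup c_3)$. So it has an arc in $F_A$ parallel to $c_1$ and an arc in $F_B$ parallel to $c_3$. By Lemma \ref{lem:berge}, the only curves of $\cN(H)$ that miss $s$ are $c_1$ and $c_3$. Similarly, the only such curves of $\cN(J)$ are $c_4$ and $c_6$.

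The triple $c_2,c_3,c_4$ shows that $c_4$ is primitive in $H-W_{c_1}$. The triple $c_5,c_6,c_1$ shows that $c_1$ is primitive in $J-W_{c_4}$. So $(c_1,c_4)$ is an exchange pair, and likewise so is $(c_3,c_6)$.

In the four-holed sphere of $(c_1,c_4)$, give $s$ the slope $\infty$. Changing $N$ by one translates $\cQ_J$ by $2$ relative to $\cQ_H$. Take $N$ so large that every finite slope of $\cQ_H$ differs by more than $4$ from every finite slope of $\cQ_J$. Every witness has a piece of finite slope, lying in the corresponding quadrilateral. By (S1), disjoint pieces of finite slope have slopes that differ by at most $2$. So a curve in $\cN(H)\cap\cN(J)$ has only pieces of slope $\infty$, and therefore misses $s$. We have just seen that there is no such curve. Hence $P_0$ has distance exactly $3$.

The slope $s$ is not special for $H_0$, since $c_3$ is a proper power in $H_0$. Similarly it is not special for $J_0$. So for large $N$ the pair $(c_1,c_4)$ is good, and so is $(c_3,c_6)$. By Proposition \ref{prop:opposite} there are no other good pairs on $P_0$. The set of exponents of curves in good pairs is a homeomorphism invariant of a splitting. For $P_0,P_1,P_2$ it is, respectively,
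\[
\{p_1,p_3,p_4,p_6\},\qquad \{p_1,p_2,p_4,p_5\},\qquad \{p_2,p_3,p_5,p_6\}.
\]
So the three splittings are pairwise non-homeomorphic. By Theorem \ref{thm:three} there are no others. Thus $M$ determines the set of the $p_i$, and we obtain infinitely many manifolds. \qed

\section{Afterword: the earlier examples, and distance $2$}

The splittings constructed in \cite[Section 6]{Sc1} have distance $3$. By \cite[Example 4.1]{Sc1}, the two separating meridians used there form an octagon configuration. So Theorem \ref{thm:count}(1) applies to all of them.

\begin{cor}
Each manifold in Scharlemann's family has exactly two genus $2$ Heegaard surfaces, up to isotopy.
\end{cor}

We have not treated manifolds all of whose genus $2$ splittings have distance at most $2$. There the other constructions of \cite{RS} come into play, and we do not know the largest number of splittings that a hyperbolic manifold of this kind can have.

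\end{document}
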